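\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pf}{\operatorname{Pf}}

\title{Correlation function of critical points of isotropic\\ Gaussian fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

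\begin{document}
\maketitle

\begin{abstract}
Consider a real isotropic Gaussian field on $\R^N$, and let $A(\rho)$ be the correlation function of its critical points at distance $\rho$. Aza\"is and Delmas proved that $A(\rho)\simeq c\,\rho^{2-N}$ as $\rho\to0$, with an explicit $c$, and that this term comes from pairs with adjacent indexes. We give a short proof of both results, with the same constants and under the same assumptions. It uses one Taylor formula in $L^2$, one orthogonal projection and one congruence of matrices. No covariance between distinct points is computed. The method also shows that the correlation function has exact order $\rho^{5-N}$ between two maxima, and is $O(\rho^{N(N+1)/2})$ between a maximum and a minimum.
\end{abstract}

\section{Introduction}

The critical points of a Gaussian field describe the crests of a random sea \cite{LH}, the peaks of a noisy image \cite{CS} and the energy landscape of a spin glass \cite{ABC}. Once their mean number is known, the next question is whether they tend to cluster or to avoid one another.

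Take a stationary and isotropic Gaussian field $\cX=\{X(t):t\in\R^N\}$ with real values, and denote by $A(\rho)$ the correlation function of its critical points at distance $\rho$. The main theorem of Aza\"is and Delmas \cite[Theorem 4.6]{AD} states that, if the sixth spectral moment is finite,
\begin{equation}\label{e:intro}
A(\rho)\simeq c\,\rho^{2-N}\qquad\text{as }\rho\to0,
\end{equation}
where $c>0$ is given by the spectral moments and by the mean square of the determinant of a shifted GOE matrix. Thus critical points repel each other on the line, are neutral in the plane and attract each other in higher dimension. Their Theorem 4.9 divides $c$ among the pairs of indexes $(k,k+1)$.

Klein and Agam \cite{KA} had found the exponent $2-N$, and the exponent $5-N$ for two minima, by formal expansions. In the plane, Beliaev, Cammarota and Wigman \cite{BCW,BCW2} proved \eqref{e:intro} by diagonalising the conditional covariance matrix of the two Hessians. Ladgham and Lachi\`eze-Rey \cite{LL} treated the planar case again by expanding the sample paths, and obtained the exact orders for pairs of extrema and pairs of saddles. In arbitrary dimension the only proof known to us is that of \cite{AD}. It has four steps: the conditional covariance matrix of the two Hessians is computed, its entries are expanded in $\rho$, the determinants are expanded with control of the remainders, and, for the indexes, the small eigenvalue is followed by a perturbation argument.

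The proof in Section \ref{s:cor} needs none of these steps. We realise the conditioned Hessians as orthogonal projections of the true ones. The projection kills the increment of the gradient, so Taylor's formula gives the first column of each Hessian at once. We then divide the first row \emph{and} the first column by $\sqrt\rho$. This congruence keeps the index, divides the determinant by $\rho$, and makes the two matrices converge to
\[
\begin{pmatrix}-W&0\\0&B\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}W&0\\0&B\end{pmatrix},
\]
where $W$ is a Gaussian variable and $B$ an independent shifted GOE matrix. This is Lemma \ref{l:key}. The two theorems of \cite{AD}, restated here as Theorems \ref{t:all} and \ref{t:adj}, are read off from this limit.

Several ingredients are borrowed. Replacing the values at two close points by a divided difference is classical \cite{Cu}, and is Trick 4.3 of \cite{AD}. Aza\"is and Le\'on \cite{AL} used the continuity of Gaussian regression, and a rescaling of one column of the Jacobian matrix, to bound Kac--Rice densities up to constants. The link between Hessians and the GOE is due to \cite{Fy,AW08}. Our contribution is Lemma \ref{l:key}, which gives the constant and the indexes together.

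Theorems \ref{t:minmax} and \ref{t:maxmax} apply the same representation to extreme indexes. They sharpen the bounds of \cite[Theorems 4.11 and 4.12]{AD}, and the second one confirms the exponent predicted in \cite{KA}. Appendix \ref{a:KR} checks the hypotheses of the Kac--Rice formula. Appendix \ref{a:GOE}, which is independent of the rest, shortens the proof of the remaining theorem of \cite{AD}, on the eigenvalues of a GOE matrix.

\section{Notation, assumptions and background}

\subsection{Notation}
\begin{itemize}
\item $X_{i_1\ldots i_n}(t)$ is the partial derivative of $X$ with respect to $t_{i_1},\ldots,t_{i_n}$. An omitted argument is the origin. Note that $\nabla X_1(t)$ is the first column $\nabla^2X(t)e_1$ of the Hessian.
\item $p_Y$ is the density of a random vector $Y$. We call $Y$ non-degenerate if $\Var(Y)$ is invertible. A symmetric matrix is identified with its entries on and above the diagonal.
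\item For a symmetric matrix $M$, the index $i(M)$ counts the negative eigenvalues, $M_{-1}$ is $M$ with its first row and column removed, and
$\Delta_k(M):=|\det M|\,\ind_{\{i(M)=k\}}$.
The empty matrix has determinant $1$ and index $0$.
\item $G_n$ is a GOE matrix of size $n$, that is, a centred Gaussian symmetric matrix with $\E(G_{ij}G_{kl})=\frac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. We set $H_n:=G_n-\Lambda\,Id_n$, where $\Lambda$ is an independent centred Gaussian variable with variance $1/3$.
\item Unless otherwise stated, limits are taken as $\rho\downarrow0$, and $a\simeq b$ means $a/b\to1$. For random quantities, limits and $o(\cdot)$ are understood in $L^2$.
\end{itemize}

\subsection{Assumptions}
For $k=3$ or $4$ we use the following conditions, which are implied by those bearing the same name in \cite{AD}.

\begin{assumption}[A$k$]
The field $\cX$ is Gaussian, centred, stationary and isotropic, with variance $1$. Its spectral measure $F$ has moments $\lambda_{2n}:=\int\omega_1^{2n}\,dF(\omega)$ such that $\lambda_2>0$ and $\lambda_{2k}<\infty$. If $N=1$ we also require $\lambda_2\lambda_6>\lambda_4^2$.
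\end{assumption}

For $N>1$ the last inequality is automatic. Equality in the Cauchy--Schwarz inequality would leave at most three values for $\omega_1$ on the support of $F$, whereas this support contains a sphere of positive radius. In all cases $\lambda_4\geq\lambda_2^2>0$. Under (A$k$) the map $t\mapsto X(t)$ is of class $C^k$ from $\R^N$ to $L^2$, so Taylor's formula holds in $L^2$ up to order $k$.

\subsection{Background}
We use three elementary facts.
\begin{itemize}
\item[(a)] Let $(Y,Z)$ be a centred Gaussian vector with $Z$ non-degenerate. The law of $Y$ given $Z=0$ is the law of
\begin{equation}\label{e:reg}
Y-\Cov(Y,Z)\Var(Z)^{-1}Z,
\end{equation}
the projection of $Y$ in $L^2$ onto the orthogonal complement of the coordinates of $Z$.
\item[(b)] If centred Gaussian vectors $Y_\rho$ converge to $Y$, then $\E f(Y_\rho)\to\E f(Y)$ for every continuous $f$ of polynomial growth. Indeed $Y_\rho$ has the law of $\Var(Y_\rho)^{1/2}g$ with $g$ standard Gaussian, and dominated convergence applies.
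\item[(c)] $\Delta_k$ is continuous, since the index is locally constant where the determinant is not zero. By Sylvester's law of inertia, $\Delta_k(DMD)=(\det D)^2\Delta_k(M)$ for every invertible diagonal matrix $D$.
\end{itemize}

The only covariances that we need are taken at a single point. Set $Z_0:=(\nabla X,\nabla X_1)$, let $\Pi_0$ be the projection onto the orthogonal complement of its coordinates, and define
\[
W:=\tfrac12\,\Pi_0X_{111},\qquad B:=(\Pi_0X_{ij})_{2\leq i,j\leq N}.
\]

\begin{lemma}\label{l:one}
Under (A3), $Z_0$ is non-degenerate, $W$ and $B$ are independent, and
\[
p_{Z_0}(0)=\frac{3^{(N-1)/2}}{(2\pi)^N(\lambda_2\lambda_4)^{N/2}},\qquad
\E W^2=\frac{\lambda_2\lambda_6-\lambda_4^2}{4\lambda_2},\qquad
B\overset{\text{law}}{=}\sqrt{\frac{2\lambda_4}{3}}\;H_{N-1}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:one}]
For real polynomials $q,r$ of degree at most $k$, we have under (A$k$)
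\begin{equation}\label{e:spec}
\E\big(q(\partial)X\cdot r(\partial)X\big)=\int q(\mathrm i\omega)\,\overline{r(\mathrm i\omega)}\,dF(\omega).
\end{equation}
Since $F$ is symmetric, the derivatives of odd order are independent of those of even order. By isotropy $\int\langle u,\omega\rangle^{2n}dF=\lambda_{2n}\|u\|^{2n}$ for all $u$. Comparing coefficients gives $\E(X_iX_j)=\lambda_2\delta_{ij}$, $\E(X_{111}X_j)=-\lambda_4\delta_{1j}$ and
\[
\E(X_{ij}X_{kl})=\frac{\lambda_4}{3}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
So the coordinates of $Z_0$ are independent, with variances $\lambda_2$ ($N$ times), $\lambda_4$ (once) and $\lambda_4/3$ ($N-1$ times). This gives $p_{Z_0}(0)$, and \eqref{e:reg} becomes
\[
2W=X_{111}+\frac{\lambda_4}{\lambda_2}X_1,\qquad B_{ij}=X_{ij}-\frac{\delta_{ij}}3X_{11}.
\]
Hence $W$ and $B$ are independent by parity, $4\E W^2=\lambda_6-\lambda_4^2/\lambda_2$, and
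\[
\E(B_{ij}B_{kl})=\frac{2\lambda_4}{3}\Big(\frac{\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}2+\frac{\delta_{ij}\delta_{kl}}3\Big).\qedhere
\]
\end{proof}

\section{Correlation function between critical points}\label{s:cor}

Throughout this section $\cX$ satisfies (A3), $t=\rho e_1$, and $\rho>0$ is small.

\subsection{Correlation function, attraction and repulsion}
Let $\cN(s,\epsilon)$ count the critical points in the ball of centre $s$ and radius $\epsilon$, and let $v_\epsilon$ be the volume of this ball. The correlation function is
\[
A(\rho):=\lim_{\epsilon\to0}v_\epsilon^{-2}\,\E\big(\cN(0,\epsilon)\,\cN(t,\epsilon)\big).
\]
Keeping only the points of index $k$ in the first ball and of index $l$ in the second defines $A^{k,l}(\rho)$. One speaks of repulsion, neutrality or attraction according as the function tends to zero, to a positive constant or to infinity.

Let $(\xi(0),\xi(t))$ have the law of $(\nabla^2X(0),\nabla^2X(t))$ given $\nabla X(0)=\nabla X(t)=0$. The Kac--Rice formula (Appendix \ref{a:KR}) reads
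\begin{align}
A(\rho)&=p_{\nabla X(0),\nabla X(t)}(0,0)\;\E\big|\det\xi(0)\det\xi(t)\big|,\label{e:KR}\\
A^{k,l}(\rho)&=p_{\nabla X(0),\nabla X(t)}(0,0)\;\E\big(\Delta_k(\xi(0))\,\Delta_l(\xi(t))\big).\label{e:KRkl}
\end{align}

\subsection{The two conditioned Hessians}\label{s:hess}
By Lemma \ref{l:one}, the vector
\[
Z_\rho:=\Big(\nabla X(0),\ \frac{\nabla X(t)-\nabla X(0)}{\rho}\Big)
\]
is non-degenerate for small $\rho$, because it converges to $Z_0$. The pair $(\nabla X(0),\nabla X(t))$ is its image under a linear map of determinant $\rho^N$, so
\begin{equation}\label{e:dens}
\rho^N\,p_{\nabla X(0),\nabla X(t)}(0,0)=p_{Z_\rho}(0)\to p_{Z_0}(0).
\end{equation}
Let $\Pi_\rho$ be the projection \eqref{e:reg} with $Z=Z_\rho$. Passing to the limit in each factor of \eqref{e:reg} shows that
\begin{equation}\label{e:cont}
Y_\rho\to Y\quad\Longrightarrow\quad\Pi_\rho Y_\rho\to\Pi_0Y.
\end{equation}
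By (a) we may, and do, choose
\[
\xi(0):=\Pi_\rho\nabla^2X(0),\qquad\xi(t):=\Pi_\rho\nabla^2X(t).
\]

\begin{lemma}\label{l:key}
Let $D:=\diag(\rho^{-1/2},1,\ldots,1)$. Then
\[
D\,\xi(0)\,D\to\begin{pmatrix}-W&0\\0&B\end{pmatrix},\qquad
D\,\xi(t)\,D\to\begin{pmatrix}W&0\\0&B\end{pmatrix}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:key}]
Taylor's formula, written from each end of the segment $[0,t]$, gives
\[
\frac{\nabla X(t)-\nabla X(0)}{\rho}
=\nabla X_1(0)+\frac\rho2\nabla X_{11}+o(\rho)
=\nabla X_1(t)-\frac\rho2\nabla X_{11}+o(\rho).
\]
The left-hand side is part of $Z_\rho$, so $\Pi_\rho$ sends it to $0$. Apply $\Pi_\rho$, divide by $\rho$ and use \eqref{e:cont}:
\begin{equation}\label{e:col}
\frac{\xi(0)e_1}{\rho}\to-\frac12\Pi_0\nabla X_{11},\qquad
\frac{\xi(t)e_1}{\rho}\to\frac12\Pi_0\nabla X_{11}.
\end{equation}
Let $\xi$ be $\xi(0)$ or $\xi(t)$, and let $i,j\geq2$. The entries of $D\xi D$ are $\xi_{11}/\rho$, $\xi_{1j}/\sqrt\rho$ and $\xi_{ij}$. By \eqref{e:col} the first tends to $\mp W$ and the second to $0$. By \eqref{e:cont} the third tends to $B_{ij}$.
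\end{proof}

\subsection{All critical points}

\begin{theorem}[{\cite[Theorem 4.6]{AD}}]\label{t:all}
Let $N\geq1$ and assume (A3). Set $\gamma_{N-1}:=\E({\det}^2H_{N-1})$. Then
\[
A(\rho)\simeq\kappa\,\gamma_{N-1}\,\rho^{2-N},\qquad\text{where}\quad
\kappa:=\frac{1}{2^3\,3^{(N-1)/2}\,\pi^N}\Big(\frac{\lambda_4}{\lambda_2}\Big)^{N/2}\,\frac{\lambda_2\lambda_6-\lambda_4^2}{\lambda_2\lambda_4}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:all}]
Write $\det\xi=\rho\det(D\xi D)$ for both matrices in \eqref{e:KR}. By \eqref{e:dens}, Lemma \ref{l:key} and (b),
\begin{equation}\label{e:limit}
\rho^{N-2}A(\rho)\to p_{Z_0}(0)\,\E\big(W^2\,{\det}^2B\big).
\end{equation}
By Lemma \ref{l:one} the limit is $p_{Z_0}(0)\,\E(W^2)\,(2\lambda_4/3)^{N-1}\gamma_{N-1}=\kappa\gamma_{N-1}>0$.
\end{proof}

\subsection{Critical points with adjacent indexes}

\begin{theorem}[{\cite[Theorem 4.9]{AD}}]\label{t:adj}
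Let $N\geq1$ and assume (A3). For $0\leq k\leq N-1$ set $\gamma_{N-1}^k:=\E\big({\det}^2H_{N-1}\,\ind_{\{i(H_{N-1})=k\}}\big)$. Then
\[
A^{k,k+1}(\rho)\simeq\frac\kappa2\,\gamma_{N-1}^k\,\rho^{2-N}.
\]
Moreover $A^{k,l}(\rho)=o(\rho^{2-N})$ for all $0\leq k,l\leq N$ with $|k-l|\neq1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:adj}]
By (c), $\Delta_k(\xi)=\rho\,\Delta_k(D\xi D)$ and $\Delta_k$ is continuous. The previous argument, applied to \eqref{e:KRkl}, gives
\[
\rho^{N-2}A^{k,l}(\rho)\to p_{Z_0}(0)\,\E\Big(\Delta_k\big(\diag(-W,B)\big)\,\Delta_l\big(\diag(W,B)\big)\Big).
\]
When $W\neq0$ the indexes of these two matrices differ by exactly one, which proves the last claim. They equal $(k,k+1)$ if and only if $W<0$ and $i(B)=k$. Since $\E(W^2\ind_{\{W<0\}})=\frac12\E W^2$, the limit for $l=k+1$ is $\frac12\kappa\gamma_{N-1}^k$. It is positive because $H_{N-1}$ is non-degenerate.
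\end{proof}

\begin{remark}
Section \ref{s:hess} and the limit \eqref{e:limit} use neither isotropy nor stationarity. They hold, with $A$ given by \eqref{e:KR}, for every centred Gaussian field that is $C^3$ in $L^2$ and for which $Z_0$ is non-degenerate. That isotropy should not be essential was suggested, for $N=2$, in \cite{BCW2}.
\end{remark}

\subsection{Critical points with extreme indexes}

The proof of the main result is now complete. For extreme indexes, \cite{AD} gives the bounds $A^{0,N}(\rho)=O(\rho^{2N-1-\epsilon})$ and $A^{0,0}(\rho)=O(\rho^{5-N-\epsilon})$ for every $\epsilon>0$. The next two theorems contain them, since $N(N+1)/2\geq2N-1$.

\begin{theorem}\label{t:minmax}
Let $N>1$ and assume (A3). Then $\rho^{-N(N+1)/2}A^{0,N}(\rho)$ has a finite limit. This limit is positive if the support of $F$ contains two spheres centred at $0$ with distinct positive radii.
\end{theorem}

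\begin{theorem}\label{t:maxmax}
Let $N>1$ and assume (A4). Then $A^{0,0}(\rho)=A^{N,N}(\rho)\simeq c_0\,\rho^{5-N}$, where the constant $c_0\in(0,\infty)$ is given by \eqref{e:c0}.
\end{theorem}

In particular maxima are neutral for $N=5$ and attract each other for $N>5$. In both theorems the prescribed indexes force a non-degenerate Gaussian vector to be of size $\rho$. The following lemma measures the cost of this constraint.

\begin{lemma}\label{l:small}
Let $(V_\rho,T_\rho)$ be centred Gaussian vectors in $\R^d\times\R^m$ converging to $(V_0,T_0)$, with $V_0$ non-degenerate. Let $f$ be continuous, of polynomial growth, and such that $f(x,y)=0$ whenever $\|x\|>K\|y\|$, for some constant $K$. Then
\[
\rho^{-d}\,\E f(V_\rho/\rho,T_\rho)\to p_{V_0}(0)\int_{\R^d}\E\big(f(x,T_0)\,\big|\,V_0=0\big)\,dx,
\]
and the limit is finite.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:small}]
Given $V_\rho=v$, the vector $T_\rho$ has the law of $L_\rho v+S_\rho g$, where $g$ is standard Gaussian, $L_\rho:=\Cov(T_\rho,V_\rho)\Var(V_\rho)^{-1}\to L_0$ and $S_\rho:=\Var(T_\rho\,|\,V_\rho)^{1/2}\to S_0$. With $v=\rho x$, the left-hand side is
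\[
\E\int_{\R^d}f(x,\rho L_\rho x+S_\rho g)\,p_{V_\rho}(\rho x)\,dx.
\]
Once $\rho K\|L_\rho\|\leq1/2$, the integrand vanishes unless $\|x\|\leq2K\|S_\rho g\|\leq\text{(const)}\|g\|$. On that set it is bounded by a fixed polynomial in $\|g\|$, so dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:minmax}]
Set $M:=\xi(0)/\rho$, $M':=\xi(t)/\rho$ and $C:=\Pi_0\nabla^2X_1$. By \eqref{e:cont} and \eqref{e:col},
\[
V_\rho:=\rho M_{-1}\to B,\qquad T_\rho:=(Me_1,\ M'-M)\to(-\tfrac12Ce_1,\ C).
\]
The pair $(M,M')$ is a fixed linear function of $x=M_{-1}$ and $y=T_\rho$. Put $f(x,y):=\Delta_0(M)\Delta_N(M')$. If $f\neq0$ then $0<M<M-M'$ as quadratic forms, so $\|x\|\leq\|M'-M\|$ in operator norm. Hence Lemma \ref{l:small} applies with $d=N(N-1)/2$. Since
\[
A^{0,N}(\rho)=\rho^{-N}p_{Z_\rho}(0)\,\rho^{2N}\,\E f(V_\rho/\rho,T_\rho)
\]
and $N+d=N(N+1)/2$, the limit exists and is finite.

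We turn to positivity. By \eqref{e:spec} and parity, a linear relation between the entries of $C$ means that $\omega_1Q(\omega)$ agrees with a linear form on the support of $F$, where $Q$ is the quadratic form made of the coefficients of the relation. If this holds on two spheres, homogeneity forces $Q=0$. So $C$ is non-degenerate, and it is independent of $B$ by parity. At $C=-2Id_N$ and $x=Id_{N-1}$ we have $M=-M'=Id_N$ and $f=1$. As $f$ is continuous and non-negative, the limit is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:maxmax}]
Changing $X$ into $-X$ shows that $A^{0,0}=A^{N,N}$. Under (A4), Taylor's formula gives
\[
X_{11}(0)+X_{11}(t)-2\,\frac{X_1(t)-X_1(0)}{\rho}=\frac{\rho^2}6X_{1111}+o(\rho^2).
\]
This time set $M:=D^2\xi(0)D^2$ and $M':=D^2\xi(t)D^2$. Applying $\Pi_\rho$ above, we get
\[
M_{11}+M'_{11}\to w:=\tfrac16\Pi_0X_{1111}.
\]
Let $T_\rho$ consist of this sum and of all the entries of $M$ and $M'$ other than $M_{11}$ and $M'_{11}$. By \eqref{e:cont} and \eqref{e:col}, $T_\rho$ converges and $V_\rho:=\rho M_{11}\to-W$. View $f:=\Delta_0(M)\Delta_0(M')$ as a function of $x=M_{11}$ and $y=T_\rho$. If $f\neq0$ then $0<x<M_{11}+M'_{11}$, so Lemma \ref{l:small} applies with $d=1$. By (c),
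\[
A^{0,0}(\rho)=\rho^{-N}p_{Z_\rho}(0)\,\rho^{4}\,\E f(V_\rho/\rho,T_\rho).
\]
With $u:=\frac12(\Pi_0X_{11j})_{j\geq2}$, we conclude that $\rho^{N-5}A^{0,0}(\rho)$ tends to
\begin{equation}\label{e:c0}
c_0:=p_{Z_0}(0)\,p_W(0)\int_\R\E\left(\Delta_0\begin{pmatrix}x&-u^\top\\-u&B\end{pmatrix}\Delta_0\begin{pmatrix}w-x&u^\top\\u&B\end{pmatrix}\,\middle|\,W=0\right)dx<\infty.
\end{equation}

It remains to see that $c_0>0$. If $w$ were a linear function of $B$, then by \eqref{e:spec} $\omega_1^4$ would agree with a quadratic form on a sphere of positive radius. This is impossible, since $\cos^4\theta$ is not a trigonometric polynomial of degree $2$. So $(w,B)$ is non-degenerate, and it is independent of $(W,u)$ by parity. The point $(w,u,B)=(2,0,Id_{N-1})$ therefore lies in the support of the conditional law. At this point and at $x=1$, the continuous non-negative function inside \eqref{e:c0} equals $1$.
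\end{proof}

\appendix

\section{Validity of the Kac--Rice formula}\label{a:KR}

We use the following known statement.

\begin{prop}\label{p:KR}
Let $U\subset\R^n$ be open and let $Y:U\to\R^n$ be a Gaussian field with $C^1$ paths, such that $Y(z)$ is non-degenerate for every $z$. Almost surely $Y'$ is invertible at every zero of $Y$. For every Borel set $S\subset U$ and every open set $O$ of $n\times n$ matrices,
\[
\E\,\#\{z\in S:Y(z)=0,\ Y'(z)\in O\}
=\int_S\E\big(|\det Y'(z)|\,\ind_{\{Y'(z)\in O\}}\,\big|\,Y(z)=0\big)\,p_{Y(z)}(0)\,dz.
\]
\end{prop}

The first assertion, and the formula without $O$, are Proposition 2.1 and Theorem 2.2 of \cite{AAL}. Theorem 6.4 of \cite{AW} then allows a bounded continuous weight depending on $Y'(z)$, and $\ind_O$ is an increasing limit of such weights.

Under (A3) we have $\E\big((X_{ij}(s)-X_{ij}(s'))^2\big)\leq\text{(const)}\|s-s'\|^2$, so $\cX$ has a version with $C^2$ paths by Kolmogorov's criterion. Take $Y(s,s'):=(\nabla X(s),\nabla X(s'))$ on the set $0<\|s-s'\|<\rho_0$. For $\rho_0$ small it is non-degenerate, by the beginning of Section \ref{s:hess} and the invariance of $\cX$. Its derivative is $\diag(\nabla^2X(s),\nabla^2X(s'))$, and having invertible blocks of indexes $k$ and $l$ is an open condition. The integrand in Proposition \ref{p:KR} is continuous in $(s,s')$ by (a), (b) and (c). Taking for $S$ a product of two balls whose radius tends to zero yields \eqref{e:KR} and \eqref{e:KRkl}.

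\section{Density of the $k$th eigenvalue of a GOE matrix}\label{a:GOE}

We start from the same two classical results as \cite{AD}. First, the ordered eigenvalues of $G_N$ have the density \cite[Theorem 3.3.1]{Me}
\begin{equation}\label{e:goe}
N!\,k_N\prod_{j}e^{-\mu_j^2/2}\prod_{i<j}(\mu_j-\mu_i),\qquad
k_N:=(2\pi)^{-N/2}\prod_{j=1}^N\frac{\Gamma(3/2)}{\Gamma(1+j/2)},
\end{equation}
on the set $\mu_1<\cdots<\mu_N$. Second, for integrable functions $f_1,\ldots,f_n$, de Bruijn's formula \cite{dB} states that
\begin{equation}\label{e:dB}
\int_{\mu_1<\cdots<\mu_n}\det\big(f_i(\mu_j)\big)\,d\mu=\Pf\cA(f_1,\ldots,f_n).
\end{equation}
Here $\cA$ is the skew matrix with entries $a_{ij}=\iint\operatorname{sign}(y-x)f_i(x)f_j(y)\,dx\,dy$. For odd $n$ it is bordered by $a_{i,n+1}=-a_{n+1,i}=\int f_i$ and $a_{n+1,n+1}=0$.

Fix $\ell\in\R$, and set $n:=N-1$ and $h_i(x):=x^{i-1}(x-\ell)e^{-x^2/2}$. For $I\subset\{1,\ldots,n\}$, let $h_i^I$ be $h_i\ind_{(-\infty,\ell)}$ if $i\in I$, and $h_i\ind_{(\ell,\infty)}$ otherwise.

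\begin{theorem}[{\cite[Theorem 3.5]{AD}}]\label{t:goe}
For $1\leq k\leq N$, the $k$th smallest eigenvalue of $G_N$ has the density
\[
q_N^k(\ell)=N!\,k_N\,(-1)^{k-1}e^{-\ell^2/2}\sum_{|I|=k-1}\Pf\cA(h_1^I,\ldots,h_n^I).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:goe}]
Let $\nu$ be the number of $j\leq n$ with $\mu_j<\ell$. By \eqref{e:goe} and the Vandermonde determinant,
\[
q_N^k(\ell)=N!\,k_N\,(-1)^{k-1}e^{-\ell^2/2}\int_{\mu_1<\cdots<\mu_n}\ind_{\{\nu=k-1\}}\det\big(h_i(\mu_j)\big)\,d\mu.
\]
We use the usual generating function for counting eigenvalues. The determinant of the matrix with entries $h_i(\mu_j)(z\ind_{\{\mu_j<\ell\}}+\ind_{\{\mu_j>\ell\}})$ can be evaluated by factoring each column, or by linearity in each row. This gives
\[
z^\nu\det\big(h_i(\mu_j)\big)=\sum_Iz^{|I|}\det\big(h_i^I(\mu_j)\big).
\]
Take the coefficient of $z^{k-1}$, integrate, and apply \eqref{e:dB}.
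\end{proof}

\end{document}
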